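# A short proof of the quenched law of large numbers for branching Brownian motion among mild obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider branching Brownian motion in $\mathbb R^d$, $d\ge1$, whose branching rate is lowered on a Poissonian union of balls. Engländer determined the quenched growth of the population, including the subexponential correction, in probability, and Öz proved the almost sure version. We give a short proof of Engländer's theorem, with almost sure convergence. The lower estimate, which is the long part of both earlier proofs, follows from the maximal inequality for one explicit supermartingale. The upper estimate follows, as before, from a bound of Sznitman for a single Brownian particle, of which we include an elementary proof.

*MSC:* Primary 60J80; secondary 60J65; 60K37; 60F15

*Keywords:* Branching Brownian motion; Poissonian obstacles; Quenched law of large numbers; KPP subsolution; Multiplicative supermartingale

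## 1. Introduction

### 1.1. Model

Fix $d\ge1$, $\nu>0$, $a>0$ and $0<\beta_1<\beta_2$. Under $\mathbf P$, let $\omega$ be a Poisson point process of intensity $\nu$ on $\mathbb R^d$. Writing $B(z,R)$ for open balls, set

$$K:=\bigcup_{x\in\operatorname{supp}(\omega)}\overline B(x,a),\qquad \beta:=\beta_1 1_K+\beta_2 1_{K^c}.$$

A ball contained in $K^c$ is a *clearing*. Given $\omega$, one particle starts at the origin. Particles move as independent standard Brownian motions, and a particle at $x$ splits in two at rate $\beta(x)$. We write $Z$ for this branching Brownian motion (BBM), $P^\omega$ for its law, and $|Z_t|$ for the number of particles at time $t$.

Let $\omega_d$ be the volume of $B(0,1)$, and $\lambda_d$ the lowest Dirichlet eigenvalue of $-\frac12\Delta$ there. Put

$$\kappa:=\frac{\nu\omega_d}{d},\qquad c(d,\nu):=\lambda_d\kappa^{2/d},\qquad \rho(t):=\Big(\frac{\log t}{\kappa}\Big)^{1/d},$$

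so that

$$\frac{c(d,\nu)}{(\log t)^{2/d}}=\frac{\lambda_d}{\rho(t)^2}.\tag{1}$$

### 1.2. Motivation

The law of large numbers (LLN) for this model says that $\log|Z_t|=\beta_2t-(1+o(1))\lambda_dt/\rho(t)^2$. Its explanation, given in [6], is that the population reaches a clearing of radius about $\rho(t)$ early and then grows inside it. We keep this picture and change the way it is proved. The relevant earlier work is as follows.

(1) *The weak law.* Engländer [6, Theorem 1] proved the LLN in probability. His lower estimate starts from a rough exponential bound, obtained from a nonexistence theorem for a semilinear elliptic equation. An argument on three time scales then brings a particle to the clearing. Growth inside the clearing is controlled by a variance estimate, which uses the law of the splitting time of two particles in a Yule tree.

(2) *The strong law.* Öz [11] proved almost sure convergence, answering [6, Problem 12]. He also treats $\beta_1=0$, which is considered neither in [6] nor here. His proof applies the Borel–Cantelli lemma to successive large deviation estimates. For growth inside the clearing it uses a separate large deviation theorem for BBM in an expanding ball. See [12] for obstacles that kill.

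(3) *Subsolutions and products.* We treat the journey and the subsequent growth together, through an explicit KPP subsolution on a ball that travels to the clearing and stops there. For a clearing of radius $k$, this gives a bound valid at *all* later times, with failure probability $O(k^{-2})$. Since these probabilities are summable, no bootstrap, variance estimate or large deviation theorem for $Z$ is needed.

The tools in (3) are not new. Products over particles go back to McKean [10], and a product martingale appears in the rough estimate of [6]. Compactly supported moving subsolutions are classical in the study of KPP spreading [1], and powers of them are used to absorb a small drift in [9]. For BBM in moving tubes, see Harris and Roberts [8]. Our contribution is the particular combination in Proposition 3 and the resulting proof of the LLN.

### 1.3. Outline

Section 2 records two known facts about the environment, Section 3 states the results, and Section 4 raises two questions. The clearings and the supermartingale are constructed in Section 5, and Section 6 deduces the theorem. The appendix proves the single-particle bound that [6] and [11] quote.

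## 2. Some preliminary claims

Both claims belong to Sznitman's theory of Brownian motion among Poissonian obstacles; see [13, Theorem 4.5.1, Remark 4.2.2 and Lemma 4.5.2]. They are proved in the appendix and in Section 5.1, respectively.

**Claim 1 (Single-particle bound).** *Let $W$ be a Brownian motion started at $0$, with expectation $\mathbb E$, and let $V:=(\beta_2-\beta_1)1_K$. For $\mathbf P$-almost every $\omega$, as $t\to\infty$,*

$$\mathbb E\exp\Big[-\int_0^tV(W_s)\,ds\Big]\le\exp\Big[-(1+o(1))\frac{\lambda_dt}{\rho(t)^2}\Big].$$

**Claim 2 (Clearings).** *Let $\ell_k:=k^2e^{\kappa(k+a)^d}$. For $\mathbf P$-almost every $\omega$ and all large integers $k$, there is a clearing $B(z_k,k)$ with $|z_k|\le\ell_k$.*

## 3. Results

### 3.1. Global growth

Write $r_t:=t^{-1}\log|Z_t|$.

**Theorem 1 (LLN).** *For $\mathbf P$-almost every $\omega$,*

$$\lim_{t\to\infty}(\log t)^{2/d}(r_t-\beta_2)=-c(d,\nu)$$

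*holds $P^\omega$-almost surely, and hence in $P^\omega$-probability.*

### 3.2. Growth due to one clearing

The lower estimate comes from the following inequality for a fixed environment.

**Proposition 3.** *Let $B(z,R)$ be a clearing and put $\lambda:=\lambda_d/R^2$. If $T>0$ satisfies $|z|\le T\sqrt\lambda$, then*

$$P^\omega\Big(|Z_t|\ge\frac{\lambda}{2\beta_2}\,e^{(\beta_2-\lambda)(t-T)}\ \text{ for all }t\ge T\Big)\ge1-\frac{6\lambda}{\beta_1}.$$

**Remark 4 (Interpretation).** Confinement to a ball moving at speed at most $\sqrt\lambda$ acts like a death rate of at most $3\lambda$. A birth-and-death process with birth rate $\beta_1$ and death rate $3\lambda<\beta_1$ dies out with probability $3\lambda/\beta_1$. This is the intuitive reason why the error term does not depend on the distance travelled.

## 4. Further problems

(1) The proof of Proposition 3 uses $\beta_1>0$ while the ball is moving. Is there a comparably explicit subsolution when $\beta_1=0$, as in [11], or when the obstacles kill, as in [12]?

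(2) Proposition 3 depends on the clearing mainly through its principal eigenvalue. Can one use local ground states of $-\frac12\Delta+V$ instead, and so compare $\log|Z_t|$ with $\log E^\omega|Z_t|$ on a finer scale?

## 5. Preparations

### 5.1. Proof of Claim 2

There is a constant $b>0$ such that, for large $k$, the ball $B(0,\ell_k)$ contains at least

$$b(\ell_k/k)^d=bk^de^{\nu\omega_d(k+a)^d}$$

disjoint balls of radius $k+a$. Each is free of Poisson points with probability $e^{-\nu\omega_d(k+a)^d}$, independently of the others. The probability that none is free is therefore at most $e^{-bk^d}$, which is summable. If $B(z,k+a)$ is free, then $B(z,k)$ is a clearing, so the Borel–Cantelli lemma gives the claim. □

### 5.2. Proof of Proposition 3

Put $\delta:=3\lambda/\beta_1$. We may assume $\delta<1/2$, since otherwise there is nothing to prove. Let $\phi$ be the principal Dirichlet eigenfunction of $B(0,R)$. It is radially decreasing and smooth on the closed ball, and we normalize it so that

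$$\tfrac12\Delta\phi=-\lambda\phi,\qquad 0\le\phi\le\phi(0)=1,\qquad \phi=0\ \text{ on }\partial B(0,R).$$

Set $v:=z/T$, so that $|v|^2\le\lambda$, and let $B_t:=B((t\wedge T)v,R)$. For $x\in\overline{B_t}$ define

$$u(t,x):=\begin{cases}(1-\delta)\,\phi^2(x-tv),&0\le t<T,\\[2pt] g(t)\,\phi(x-z),&t\ge T,\end{cases}\qquad\text{where}\quad g(t):=\frac{\beta_2-\lambda}{\beta_2+\lambda e^{(\beta_2-\lambda)(t-T)}}.$$

Then $0\le u\le1$, and $u(t,\cdot)=0$ on $\partial B_t$.

*Part I: $u$ is a subsolution.* We check that

$$Fu:=\partial_tu+\tfrac12\Delta u+\beta u(1-u)\ge0\qquad\text{for }t\ne T,\ x\in B_t.\tag{2}$$

For $t<T$, with $\phi$ and $\nabla\phi$ evaluated at $x-tv$,

$$\big(\partial_t+\tfrac12\Delta\big)\phi^2=|\nabla\phi-\phi v|^2-(|v|^2+2\lambda)\phi^2\ge-3\lambda\phi^2.$$

Since $\beta(1-u)\ge\beta_1\delta=3\lambda$, (2) follows.

For $t>T$, we have $\beta=\beta_2$ on $B_t$, and $g$ solves the logistic equation $g'=-(\beta_2-\lambda)g+\beta_2g^2$. Hence

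$$Fu=\beta_2g^2\phi(1-\phi)\ge0.$$

At time $T$, we have $g(T)=1-2\lambda/(\beta_2+\lambda)\ge1-\delta$ and $\phi\ge\phi^2$, so

$$u(T,\cdot)\ge u(T-,\cdot).\tag{3}$$

*Part II: The supermartingale.* Let $\mathcal N_t$ be the set of particles alive at time $t$ whose ancestral path was in $B_s$ at every time $s\le t$. Denote their positions by $X_i(t)$, and put

$$M_t:=\prod_{i\in\mathcal N_t}\big(1-u(t,X_i(t))\big)\in[0,1],$$

the empty product being $1$.

Since $\beta$ is bounded, $\mathcal N_t$ changes only finitely often in a bounded time interval. A particle reaching $\partial B_t$ has factor $1$, so its removal leaves $M$ unchanged. A split, which occurs at rate $\beta$, replaces a factor $1-u$ by $(1-u)^2=(1-u)-u(1-u)$. Between these events the particles are independent Brownian motions. Itô's formula therefore shows that, on each of $[0,T)$ and $[T,\infty)$, the process $M$ is a local martingale plus the drift

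$$-\sum_{i\in\mathcal N_t}Fu(t,X_i(t))\prod_{j\in\mathcal N_t\setminus\{i\}}\big(1-u(t,X_j(t))\big)\,dt.$$

The drift is nonpositive by (2), and $M_T\le M_{T-}$ by (3). Being bounded, $M$ is thus a supermartingale. It is right-continuous and nonnegative, with $M_0=\delta$, so the maximal inequality gives

$$P^\omega\Big(\sup_{t\ge0}M_t\ge\tfrac12\Big)\le2\delta=\frac{6\lambda}{\beta_1}.$$

Outside this event, for every $t\ge T$,

$$\tfrac12>M_t\ge(1-g(t))^{|Z_t|}\ge1-g(t)|Z_t|.$$

Consequently

$$|Z_t|\ge\frac1{2g(t)}\ge\frac{\lambda}{2\beta_2}e^{(\beta_2-\lambda)(t-T)}.\qquad\square$$

## 6. Proof of Theorem 1

Fix an $\omega$ for which Claims 1 and 2 hold. By (1), we must show that, $P^\omega$-almost surely,

$$\log|Z_t|=\beta_2t-(1+o(1))\frac{\lambda_dt}{\rho(t)^2}.$$

### 6.1. Upper estimate

The standard first moment (many-to-one) formula reads

$$E^\omega|Z_t|=\mathbb E\exp\Big[\int_0^t\beta(W_s)\,ds\Big]=e^{\beta_2t}\,\mathbb E\exp\Big[-\int_0^tV(W_s)\,ds\Big].$$

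By Markov's inequality and the Borel–Cantelli lemma, almost surely $|Z_n|\le n^2E^\omega|Z_n|$ for all large integers $n$. Since $|Z_t|\le|Z_{\lceil t\rceil}|$, Claim 1 yields

$$\log|Z_t|\le\beta_2t-(1+o(1))\frac{\lambda_dt}{\rho(t)^2}.$$

### 6.2. Lower estimate

Apply Proposition 3 to the clearings $B(z_k,k)$ of Claim 2, with $T_k:=k\ell_k/\sqrt{\lambda_d}$. The failure probabilities are at most $6\lambda_d/(\beta_1k^2)$, which is summable. Hence, almost surely, for all large $k$ and all $t\ge T_k$,

$$\log|Z_t|\ge\beta_2t-\frac{\lambda_dt}{k^2}-\beta_2T_k-\log\frac{2\beta_2k^2}{\lambda_d}.\tag{4}$$

Let $0<\theta<1$ and take $k=\lfloor\theta\rho(t)\rfloor$. Then $\log T_k\sim\kappa k^d\sim\theta^d\log t$. Thus $T_k\le t$ for large $t$, and the last two terms in (4) are $o(t/\rho(t)^2)$. It follows that

$$\log|Z_t|\ge\beta_2t-(\theta^{-2}+o(1))\frac{\lambda_dt}{\rho(t)^2}.$$

Letting $\theta\uparrow1$ proves the theorem. □

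## Appendix. Proof of Claim 1

A reader willing to quote Sznitman's theorem, as [6] and [11] do, may skip this appendix. The argument assembles known ideas. Coarse graining combined with the Faber–Krahn inequality goes back to [5] and [2]; see [4] for related arguments in the quenched setting. Step 3 is a form of IMS localization [3]. The reduction to an eigenvalue bound in Step 4 is as in [13] and [7].

Write $\|\cdot\|$ for the $L^2$ norm and $|U|$ for the volume of $U$. The *Faber–Krahn inequality* states that a Lipschitz function $h$ vanishing outside a nonempty bounded open set $U$ satisfies

$$\tfrac12\|\nabla h\|^2\ge\lambda_d\,(\omega_d/|U|)^{2/d}\,\|h\|^2.\tag{5}$$

Put $\mathcal E(f):=\int(\frac12|\nabla f|^2+Vf^2)$ and $D_k:=B(0,e^{\kappa k^d})$. The lowest Dirichlet eigenvalue of $-\frac12\Delta+V$ on $D_k$ is

$$\Lambda_k:=\inf\{\mathcal E(f):f\in C_c^\infty(D_k),\ \|f\|=1\}.$$

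The first three steps show that

$$\liminf_{k\to\infty}k^2\Lambda_k\ge\lambda_d\qquad\mathbf P\text{-a.s.}\tag{6}$$

*Step 1: Counting empty cells.* Fix $\varepsilon>0$ and an integer $m$ so large that $m^{-d}\log2<\varepsilon\nu\omega_d$ and $9/m^2<\varepsilon$. Tile $\mathbb R^d$ by a grid of cubes of side $m^2$, called *cells*. A cell is *empty* if it contains no Poisson point. A *block* is any cube that consists of $\lceil k/m\rceil^d$ cells and meets $D_k$. There are $O(e^{\nu\omega_dk^d})$ blocks.

Take a union bound over blocks and over sets of cells within a block. The probability that the empty cells of some block have total volume greater than $(1+\varepsilon)\omega_dk^d$ is then at most

$$O(e^{\nu\omega_dk^d})\cdot2^{\lceil k/m\rceil^d}\cdot e^{-(1+\varepsilon)\nu\omega_dk^d}.$$

This is summable by the choice of $m$. So, almost surely, for large $k$ the empty cells of every block have total volume at most $(1+\varepsilon)\omega_dk^d$.

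*Step 2: Functions on one block.* If a cell $C$ is not empty, then $|K\cap C|$ is bounded below by a positive constant depending only on $a,m,d$. Let $f$ be Lipschitz, with mean $f_C$ over $C$. Poincaré's inequality bounds $\|f-f_C\|_{L^2(C)}$ by a constant times $\|\nabla f\|_{L^2(C)}$. Also,

$$|f_C|\,|K\cap C|^{1/2}\le\|f-f_C\|_{L^2(C)}+\|f\|_{L^2(K\cap C)}.$$

Hence, with a constant $A$ independent of $C$, $k$ and $\omega$,

$$\int_Cf^2\le A\int_C\big(\tfrac12|\nabla f|^2+Vf^2\big).\tag{7}$$

Now let $f$ vanish outside a block $Q$, with $\|f\|=1$. We show that, uniformly in $f$ and $Q$ as $k\to\infty$,

$$\mathcal E(f)\ge\big((1+\varepsilon)^{-2/d}-o(1)\big)\lambda_dk^{-2}.\tag{8}$$

We may assume $\mathcal E(f)\le\lambda_dk^{-2}$. Put

$$\eta:=k^{-(d+1)/2},\qquad U:=\{|f|>\eta\},\qquad h:=(|f|-\eta)_+.$$

Use Step 1 on the empty cells, and Chebyshev's inequality with (7) on the others. This gives

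$$|U|\le(1+\varepsilon)\omega_dk^d+\eta^{-2}A\,\mathcal E(f)\le(1+\varepsilon)\omega_dk^d+A\lambda_dk^{d-1}.$$

Moreover, $\|h\|\ge1-\eta|Q|^{1/2}=1-O(k^{-1/2})$ and $\frac12\|\nabla h\|^2\le\mathcal E(f)$. So (5) yields (8).

*Step 3: From blocks to $D_k$.* Let $\chi$ be the principal Dirichlet eigenfunction of $B(0,mk/3)$, extended by zero and normalized by $\|\chi\|=1$. Then

$$\tfrac12\|\nabla\chi\|^2=\frac{9\lambda_d}{m^2k^2}\le\varepsilon\lambda_dk^{-2}.$$

For $f\in C_c^\infty(D_k)$ with $\|f\|=1$, put $f_y:=f\,\chi(\cdot-y)$. If $k\ge3m$, then $2mk/3+m^2\le mk$, so each $f_y$ vanishes outside some block. Fubini's theorem and $\int\chi\nabla\chi=0$ give

$$\int\|f_y\|^2\,dy=1,\qquad\int\mathcal E(f_y)\,dy=\mathcal E(f)+\tfrac12\|\nabla\chi\|^2.$$

Apply (8) to $f_y/\|f_y\|$ whenever $f_y\neq0$, multiply by $\|f_y\|^2$, and integrate over $y$. We obtain

$$k^2\Lambda_k\ge\big((1+\varepsilon)^{-2/d}-\varepsilon-o(1)\big)\lambda_d.$$

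Letting $\varepsilon\downarrow0$ along a sequence proves (6).

*Step 4: The Brownian functional.* For $t>1$ take $k=\lceil\rho(t)\rceil$. Then $B(0,t)\subset D_k$ and $\log|D_k|=O(\log t)$ as $t\to\infty$. The Gaussian maximal inequality, applied to each coordinate, shows that $W$ leaves $D_k$ by time $t$ with probability at most $2d\,e^{-t/(2d)}$.

Let $(S_s)$ be the Feynman–Kac semigroup of $\frac12\Delta-V$ with killing on $\partial D_k$. Its norm on $L^2(D_k)$ is $e^{-s\Lambda_k}$. Let $p$ be the density of $W_1$, so that $\|p\|=(4\pi)^{-d/4}\le1$. Discard the potential and the killing during $[0,1]$, and use the Markov property and the Cauchy–Schwarz inequality:

$$\mathbb E\exp\Big[-\int_0^tV(W_s)\,ds\Big]\le2d\,e^{-t/(2d)}+\int_{D_k}p\,S_{t-1}1\le2d\,e^{-t/(2d)}+|D_k|^{1/2}e^{-(t-1)\Lambda_k}.$$

Since $k\sim\rho(t)$, Claim 1 follows from (6). □
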